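\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diag}{\operatorname{diag}}

\title[]{Free subalgebras of division algebras with a small centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free algebra, division algebra, centralizer, crossed product, Kurosh problem}
\subjclass[2020]{16K40, 16S10, 16S35, 16S85}

\begin{document}

\begin{abstract}
Let $D$ be a division algebra whose center is uncountable and of characteristic $0$. We show that if a single element of $D$, or a single finite set of commuting elements, has a PI centralizer, then $D$ is locally PI or contains a free algebra on two generators. Thus Makar-Limanov's conjecture holds for every such $D$ with the descending chain condition on centralizers. Nothing is assumed about growth or about the transcendence degrees of subfields. If $D$ is finitely generated and the centralizer is only algebraic over its own center, then $D$ contains a free algebra unless it is algebraic over its center. As an application, we extend the known results on Ore extensions of fields to crossed products by groups which may be infinite and torsion.
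\end{abstract}

\maketitle

\section{Introduction}

Makar-Limanov \cite{ML} discovered that the quotient division ring of the Weyl algebra in characteristic $0$ contains a free algebra on two generators. Call an algebra \emph{locally PI} if each of its finitely generated subalgebras satisfies a polynomial identity. The \emph{free subalgebra conjecture} of Makar-Limanov \cite{ML83} and Stafford asserts that a division algebra which is not locally PI has a free subalgebra. Here and below, a free subalgebra always means one on two generators. By \cite[Lemma 1]{MLM}, it does not matter which central subfield is used as the base field. We call a division algebra \emph{finitely generated} if it is generated as a division ring by its center and finitely many other elements.

The conjecture has been verified for many particular constructions. Bell and Rogalski \cite{BR1} treated iterated Ore extensions of affine PI domains over uncountable fields. Bell and Gon\c calves \cite{BG} treated Ore extensions of all fields of characteristic $0$, and S\'anchez \cite{Sa} treated division rings generated by ordered groups. In full generality, however, the conjecture is false. A recent preprint of OpenAI \cite{OAI} answers the Kurosh problem for division rings by constructing a finitely generated division algebra which is algebraic, but infinite-dimensional, over its center. That example is countable. The case of an uncountable center, which includes all division algebras over $\mathbb{C}$, is the subject of this paper.

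The closest earlier work is the sequel \cite{BR2} to \cite{BR1}. Say that $D$ is \emph{right algebraic} over a division subring $E$ if for each $b\in D$ the sum $\sum_{j\ge 0} b^jE$ is not direct, and define \emph{left algebraic} symmetrically. It is proved in \cite{BR2} that, over an uncountable field of characteristic $0$, a division algebra with no free subalgebra is algebraic on at least one side over the centralizer of each element. The conjecture is then deduced for domains of GK-dimension less than $3$ over uncountable algebraically closed fields. In general the argument stops at this point, because it was not known what algebraicity over a noncentral subring implies. Bell, Drensky and Sharifi \cite{BDS} showed that left algebraicity of \emph{bounded degree} over a subfield forces finite dimension over the center, and they asked whether the bound can be dropped when the division ring is finitely generated.

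We show that no bound is needed when the center is uncountable of characteristic $0$ and the subfield is a centralizer. Write $C(F)$ for the centralizer of a subset $F\subseteq D$. Our main results are the following.

\begin{thm}\label{thm:PI}
Let $D$ be a division algebra whose center is uncountable and of characteristic $0$. Suppose that $C(F)$ is PI for some finite set $F$ of commuting elements. Then $D$ contains a free subalgebra if and only if $D$ is not locally PI. In particular, this conclusion holds if $D$ satisfies the descending chain condition on centralizers.
\end{thm}

So one element with a commutative centralizer is enough to decide the conjecture for $D$. The centralizer need not be finitely generated, and it may have infinite transcendence degree.

The hypothesis can be weakened further if one allows the exception that appears in the Kurosh problem.

\begin{thm}\label{thm:alg}
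Let $D$ be a finitely generated division algebra whose center is uncountable and of characteristic $0$. Suppose that, for some finite set $F$ of commuting elements, $C(F)$ is algebraic over its own center. Then $D$ contains a free subalgebra if and only if $D$ is not algebraic over its center.
\end{thm}

The hypothesis of Theorem~\ref{thm:alg} can fail only if every finite commuting set is the start of an infinite descending chain of centralizers, each of infinite index in the one before; see Corollary~\ref{cor:chain}. In particular, it holds for the quotient rings of the affine noetherian domains and the affine domains of small GK-dimension considered in \cite{BR2}, whose subfields have finite transcendence degree.

If $\sigma$ is an automorphism of a field $K$ and $a\in K$ has an infinite orbit, then the centralizer of $a$ in $K(x;\sigma)$ is $K$. Hence Theorem~\ref{thm:PI} contains the characteristic $0$ case of \cite[Theorem 1.1(1)]{BR1}. It also allows us to replace the infinite cyclic group by any group.

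\begin{thm}\label{thm:crossed}
Let a group $G$ act on a field $K$ of characteristic $0$ with uncountable fixed field, and suppose that some finite subset of $K$ has finite pointwise stabilizer. Let $K*G$ be a crossed product for this action which is an Ore domain. Then the quotient division ring of $K*G$ contains a free subalgebra if and only if $G$ is not locally finite.
\end{thm}

The new case is that of an infinite finitely generated torsion group, where every element of $G$ acts on $K$ with finite order. An example is given in Remark~\ref{rem:grig}. By a theorem of Gon\c calves and Shirvani \cite{GS}, in all three theorems the existence of a free subalgebra implies that of a free group algebra of rank two.

We do not settle the conjecture for all division algebras with uncountable center. The Kurosh problem for such algebras is left open, as is the case described in Corollary~\ref{cor:chain}. Positive characteristic is treated only in Section~\ref{sec:crit}.

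The proof has three parts. In Section~\ref{sec:crit} we extend the criterion of \cite{BR2} to both sides and to finite commuting sets. In Section~\ref{sec:bimod} we decompose $D$ as a bimodule over the center $K$ of $C(F)$. In Section~\ref{sec:weights} we study a simple module on which $K$ acts diagonally. The matrices with entries in a fixed finite-dimensional subspace of $D$ which are singular on this module contain a hypersurface, and this hypersurface meets the diagonal matrices in only finitely many weights. The main step is to show that this finite set is closed under passing to neighboring weights. The idea behind that step is the avoided crossing of two coupled eigenvalues, due to von Neumann and Wigner \cite{NW}. The couplings come from dual bases like those of Pimsner and Popa \cite{PP} in subfactor theory.

\section{A criterion for the existence of free subalgebras}\label{sec:crit}

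In this section the characteristic is arbitrary. We write $D(t)$ for the quotient division ring of the polynomial ring $D[t]$ in a central variable. We will use the following result repeatedly.

\begin{prop}[{\cite[Proposition 2.1]{BR2}}]\label{prop:descent}
Let $D$ be a division algebra over an uncountable field. If $D(t)$ contains a free subalgebra, then so does $D$.
\end{prop}

Our first lemma is a variant of \cite[Theorem 2.2]{BR1}, which in turn follows the method of \cite{ML}. Using two arbitrary elements $b_1,b_2$ in place of $1$ and $b$ removes the need to treat the Weyl algebra separately.

\begin{lem}\label{lem:crit}
Let $a,b_1,b_2\in D$ and put $\delta(u)=au-ua$. Suppose that the only $e_1,e_2\in C(a)$ with $b_1e_1+b_2e_2\in\delta(D)$ are $e_1=e_2=0$. Then $b_1(t-a)^{-1}$ and $b_2(t-a)^{-1}$ generate a free subalgebra of $D(t)$.
\end{lem}

\begin{proof}
Put $X=(t-a)^{-1}$. For a sequence $I=(i_1,\dots,i_r)$ in $\{1,2\}$ let
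\[
V_I=Xb_{i_1}X\cdots b_{i_r}X,
\]
so that $V_\emptyset=X$. These are the words in $b_1X$ and $b_2X$, multiplied on the left by $X$. It is enough to show that they are right $D$-independent modulo $D[t]$.

Suppose that $\sum_I V_I\alpha_I\in D[t]$, where the $\alpha_I\in D$ are not all zero. Choose the relation so that the greatest length $d$ of a sequence with $\alpha_I\ne0$ is minimal and, subject to this, so that the number of nonzero coefficients of length $d$ is minimal. Then $d\geq1$. We may assume that $\alpha_J=1$ for some $J$ of length $d$.

We have $\alpha(t-a)=(t-a)\alpha+\delta(\alpha)$ for $\alpha\in D$, and also $V_{(I,i)}(t-a)=V_Ib_i$ and $V_\emptyset(t-a)=1$. Multiplying the relation on the right by $t-a$ therefore gives
\[
\sum_I V_I\bigl(\delta(\alpha_I)+b_1\alpha_{(I,1)}+b_2\alpha_{(I,2)}\bigr)\in D[t].
\]
For $I$ of length $d$ the new coefficient is $\delta(\alpha_I)$, and this vanishes for $I=J$. By minimality all of the new coefficients vanish. Hence $\alpha_I\in C(a)$ for every $I$ of length $d$. Writing $J=(J',j)$, we also obtain
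\[
b_1\alpha_{(J',1)}+b_2\alpha_{(J',2)}=-\delta(\alpha_{J'}).
\]
Since $\alpha_J=1$, this contradicts the hypothesis.
\end{proof}

Call an ordered pair $(a,b)$ of elements of $D$ \emph{dependent} if there are $d_0,\dots,d_n\in D$, not all zero, such that
\begin{equation}\label{eq:dep}
\sum_{i=0}^n d_i\,b^ja^i=0\qquad\text{for all } j\ge0.
\end{equation}
If a pair of elements of $D$ is dependent in $D(s)$, then it is dependent in $D$. To see this, expand the $d_i$ as Laurent series in $s$ and take a suitable coefficient.

\begin{prop}\label{prop:dep}
Let $D$ be a division algebra over an uncountable field, with no free subalgebra. Then every ordered pair of elements of $D$ is dependent.
\end{prop}

\begin{proof}
We first show that at least one of $(a,b)$ and $(b,a)$ is dependent. Let $\widetilde D=D(s_1,s_2)$ and $w_i=(s_i-b)^{-1}$. By Proposition~\ref{prop:descent}, $\widetilde D(t)$ has no free subalgebra. Lemma~\ref{lem:crit} then gives an equation
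\[
au-ua=w_1e_1+w_2e_2
\]
in $\widetilde D$, where $e_1,e_2$ commute with $a$ and are not both zero. By symmetry we may assume that $e_1\neq0$, and after multiplying on the right by $e_1^{-1}$ we may assume that $e_1=1$. Write $D'=D(s_2)$, $s=s_1$ and $w=w_1$, so that $\widetilde D=D'(s)$.

Make $\widetilde D$ into a left module over the principal ideal domain $D'[z]$ by letting $z$ act as right multiplication by $a$. The torsion submodule $T$ is stable under multiplication by $s$. Any element commuting with $a$ is killed by $z-a$. Hence $T$ contains $D'[s]$ and $w_2e_2$.

If $w\in T$, then $\sum_i d_iwa^i=0$ for some $d_i\in D'$, not all zero. Expanding $w=\sum_j b^js^{-j-1}$ shows that $(a,b)$ is dependent.

Suppose that $w\notin T$. Then $w$ has nonzero image $\bar w$ in the left $D'(z)$-vector space $D'(z)\otimes_{D'[z]}\widetilde D$, on which $s$ acts linearly. In this space $\bar u=(a-z)^{-1}\bar w$. Since $sw=bw+1$, we also have $s^j\bar w=b^j\bar w$. Choose a nonzero $q=\sum_j q_js^j\in D'[s]$ with $qu\in D'[s]$. Then
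\[
0=\sum_j q_js^j\bar u=\Bigl(\sum_j q_j(a-z)^{-1}b^j\Bigr)\bar w,
\]
so the expression in parentheses is zero in $D'(z)$. Expanding it in powers of $z^{-1}$ gives $\sum_jq_ja^ib^j=0$ for all $i$. Thus $(b,a)$ is dependent.

Now apply what we have proved to the elements
\[
a'=(1-\lambda)a+\lambda b,\qquad b'=(1-\mu)a+\mu b
\]
of $D(\lambda,\mu)$, where $\lambda,\mu$ are central variables. The automorphism exchanging $\lambda$ and $\mu$ exchanges $a'$ and $b'$, so $(a',b')$ is dependent in either case. After clearing denominators on the left, we have a relation \eqref{eq:dep} for $(a',b')$ with coefficients in $D[\lambda,\mu]$. Divide the coefficients by the highest power of $\lambda$ common to them, and set $\lambda=0$. Then do the same with $\mu-1$, and set $\mu=1$. The result is a nontrivial relation for $(a,b)$.
\end{proof}

\begin{thm}\label{thm:crit}
Let $D$ be a division algebra over an uncountable field, with no free subalgebra. If $F\subseteq D$ is a finite set of commuting elements, then $D$ is both left and right algebraic over $C(F)$.
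\end{thm}

\begin{proof}
Let $F=\{a_1,\dots,a_n\}$ and $b\in D$. The set of infinite sequences with entries in $D$ is a left $D[z_1,\dots,z_n]$-module, with $z_i$ acting as right multiplication by $a_i$. By Proposition~\ref{prop:dep}, for each $i$ the sequence $(b^j)_{j\ge0}$ is killed by a nonzero element of $D[z_i]$. The submodule it generates therefore has finite dimension $N$ over $D$. This submodule is spanned by the sequences $(b^ja^\nu)_{j\geq 0}$, where $a^\nu$ runs over the monomials in $F$. It follows that the system
\[
\sum_{j=0}^N b^ja^\nu c_j=0\qquad\text{for all }\nu
\]
has a nonzero solution $c=(c_0,\dots,c_N)$.

The solutions form a right $D$-space which is stable under left multiplication by each $a_i$. Choose $c$ with as few nonzero entries as possible, one of them equal to $1$. Then $a_ic-ca_i$ is a solution with fewer nonzero entries, so it is zero. Hence every $c_j$ lies in $C(F)$, and $\sum_j b^jc_j=0$. This proves right algebraicity. For left algebraicity, apply the same argument to $D^{\mathrm{op}}$.
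\end{proof}

\section{The bimodule structure}\label{sec:bimod}

In this section and the next we make the following assumptions.

\begin{hypothesis}\label{hyp}
The division algebra $D$ has uncountable center $k$ of characteristic $0$, and is generated as a division ring by $k$ and elements $x_1,\dots,x_r$. The set $F\subseteq D$ is finite and its elements commute. The centralizer $C=C(F)$ is algebraic over its center $K$, and $D$ is both left and right algebraic over $C$.
\end{hypothesis}

Note that $F\subseteq K$, so that $C=C(K)$. We regard $D$ as a module over the commutative ring $K^e=K\otimes_kK$, by the rule $(a\otimes a')\cdot x=axa'$. The field $K$ need not be finitely generated, so our first task is to show that this module is locally finite. For finitely generated subfields, a statement of this kind appears in \cite[Section 3]{BR2}.

\begin{lem}\label{lem:dim}
Let $K'$ be a $k$-subalgebra of $K$ containing $F$. Let $J$ be an ideal of $K'\otimes_kK$ whose quotient has finite dimension $n$ over the second factor $K$. Then $\{y\in D : J\cdot y=0\}$ is a $(C,C)$-bimodule of left dimension at most $n$. The same holds with left and right exchanged.
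\end{lem}

\begin{proof}
The set is a bimodule because $C$ centralizes $K$. Let $y_0,\dots,y_n$ belong to it, and let $\ell_1,\dots,\ell_n$ be a $K$-basis of $L=(K'\otimes_k K)/J$. The $n+1$ vectors $(\ell_1\cdot y_i,\dots,\ell_n\cdot y_i)\in D^n$ are left $D$-dependent. Hence there is a nontrivial relation
\[
\sum_i d_i\,(\ell\cdot y_i)=0\qquad\text{for all }\ell\in L,
\]
with $d_i\in D$. Choose one with as few nonzero coefficients as possible, one of them equal to $1$. For $a\in F$, replace $\ell$ by $(a\otimes1)\ell$ and subtract $a$ times the original relation. We obtain a shorter relation with coefficients $d_ia-ad_i$, so these are all zero. Thus $d_i\in C$ for all $i$, and we finish by taking $\ell=1$.
\end{proof}

\begin{lem}\label{lem:finite}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item $D$ is left and right algebraic over $K$.
\item For every $x\in D$, the bimodule $KxK$ is finite-dimensional over $K$ on both sides.
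\item $D$ is generated as a ring by $K$ and $x_1,\dots,x_r$, and has countable dimension as a right $K$-space.
\end{enumerate}
\end{lem}

\begin{proof}
(1). For $b\in D$, the right $C$-space $\sum_j b^jC$ has some finite dimension $n$, and left multiplication by $b$ acts on it by a matrix in $M_n(C)$. By a theorem of Amitsur \cite{Am}, matrix rings over an algebraic algebra over an uncountable field are again algebraic. So this matrix satisfies a nonzero polynomial over $K$. Applying that polynomial to the vector $1$ shows that $b$ is right algebraic over $K$. The other side is symmetric.

(2). If $y\neq0$ then $a^jy=y(y^{-1}ay)^j$. By (1), left multiplication by any $a\in D$ is therefore a locally finite operator on the right $K$-space $D$. The elements of $F$ commute, so $k[F]xK$ is finite-dimensional on the right. Applying Lemma~\ref{lem:dim} to the annihilator of $x$ in $k[F]\otimes_kK$, we find that $B=CxC$ has finite left dimension $n$ over $C$. By symmetry it has finite right dimension $n'$.

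Let $e_1,\dots,e_n$ be a left $C$-basis of $B$, and let $a_0,\dots,a_{nn'}\in K$. The vectors $(a_ie_1,\dots,a_ie_n)\in B^n$ are right $C$-dependent. Since the $a_i$ commute with $C$, there is a nontrivial relation
\[
\sum_i a_i\,y\,c_i=0\qquad\text{for all } y\in B,
\]
with $c_i\in C$. Choose one with as few nonzero coefficients as possible, one of them equal to $1$. For $c\in C$, replace $y$ by $yc$ and subtract the original relation multiplied on the right by $c$. By minimality each $c_i$ commutes with $c$, so $c_i\in K$. Taking $y=x$, we see that any $nn'+1$ elements of $Kx$ are right $K$-dependent. So $KxK$ is finite-dimensional on the right, and by symmetry on the left.

(3). By (1), if $b\ne0$ then $b^{-1}\in\sum_{j\geq 0} b^jK$. So every subring containing $K$ is a division ring, which gives the first assertion. The second follows from (2), because a product of $(K,K)$-subbimodules of finite right dimension has finite right dimension.
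\end{proof}

\begin{notn}
For a maximal ideal $\m$ of $K^e$, put $D_\m=\{x\in D:\m\cdot x=0\}$. Let $I$ be the kernel of the multiplication map $K^e\to K$, so that $D_I=C$. We write $\rho\mapsto\rho^t$ for the automorphism of $K^e$ which exchanges the two factors.
\end{notn}

By Lemma~\ref{lem:finite}(2), if $D_\m\neq0$ then the field $K^e/\m$ is finite over both copies of $K$. The next proof is where we need characteristic $0$.

\begin{prop}\label{prop:ss}
Assume Hypothesis~\ref{hyp}. Then $D=\bigoplus_\m D_\m$.
\end{prop}

\begin{proof}
Cyclic $K^e$-submodules of $D$ have finite length. So $D$ is the direct sum of its primary components $D_{(\m)}$, where $D_{(\m)}$ consists of the elements killed by a power of $\m$.

We first show that $D_{(I)}=C$. If not, there are $x\in D$ and $a\in K$ such that $c=ax-xa$ is a nonzero element of $C$. Then $y=xc^{-1}$ satisfies $ay-ya=1$. Take a nontrivial relation $\sum_j y^jc_j=0$ of least degree with $c_j\in K$. Its commutator with $a$ is $\sum_j jy^{j-1}c_j=0$, which is a nontrivial relation of smaller degree. This is a contradiction.

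Let $\E:D\to C$ be the projection along the other primary components. It is a map of $(C,C)$-bimodules. Since $K$ is central in $C$, we have
\begin{equation}\label{eq:adj}
\E\bigl(v\,(\rho\cdot x)\bigr)=\E\bigl((\rho^t\cdot v)\,x\bigr)\qquad (v,x\in D,\ \rho\in K^e).
\end{equation}

Next we show that $D^s=\bigoplus_\m D_\m$ is a subring. The product of two simple subbimodules is a quotient of $L_1\otimes_KL_2$, where each $L_i$ is a field which is finite over both copies of $K$. By separability this tensor product is a finite product of fields. The ring $K^e$ acts on it through a homomorphism whose image is a reduced finite-dimensional $K$-algebra, so it is a semisimple $K^e$-module. Thus $D^s$ is a subring. It contains $K$, and so it is a division ring, as in the proof of Lemma~\ref{lem:finite}(3).

Finally, suppose that $x\in D_{(\m)}\setminus D_\m$, and let $\m^n\cdot x=0$. There is $\rho_0\in\m$ such that $y=\rho_0\cdot x$ is a nonzero element of $D_\m$. Then $y^{-1}\in D^s$, so the annihilator $J$ of $y^{-1}$ in $K^e$ is a finite intersection of maximal ideals. The additive map
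\[
\rho\longmapsto\E\bigl(y^{-1}(\rho\cdot x)\bigr)
\]
vanishes on $\m^n$, and by \eqref{eq:adj} it vanishes on $J^t$. Since $K^e/J^t$ is a finite product of fields, $\m\subseteq\m^n+J^t$. So the map vanishes at $\rho_0$. But its value there is $\E(1)=1$, a contradiction.
\end{proof}

We keep the notation $\E$ for the projection of $D$ onto $C=D_I$.

\begin{lem}\label{lem:dual}
For each $\m$ there are finitely many elements $y_i\in D_\m$ and $y_i'\in D$ such that
\[
x=\sum_i y_i\,\E(y_i'x)\qquad\text{for all }x\in D_\m.
\]
\end{lem}

\begin{proof}
We may assume that $D_\m\neq0$. By Lemma~\ref{lem:dim} with the sides exchanged, $D_\m$ has a finite right $C$-basis $\{y_i\}$. The maps $x\mapsto\E(vx)$, for $v\in D$, form a left $C$-subspace of the dual of this right $C$-space. They have no common zero other than $0$, since $\E(x^{-1}x)=1$. Hence they make up the whole dual, and we may choose the $y_i'$ to give the dual basis.
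\end{proof}

\section{Finiteness of the set of weights}\label{sec:weights}

We continue to assume Hypothesis~\ref{hyp}. The goal of this section is to prove that $D$ is algebraic over $k$.

\begin{notn}\label{notn:M}
Let $\Omega$ be an algebraic closure of $K$ and let $D_\Omega=D\otimes_k\Omega$, which is a simple ring. We extend $\E$ to $D_\Omega$ by linearity. The cyclic left $D_\Omega$-module $D\otimes_K\Omega$ has a simple quotient, and we fix one such quotient $M$. It has countable dimension over $\Omega$ by Lemma~\ref{lem:finite}(3). By Proposition~\ref{prop:ss} and separability, $K$ acts diagonally on $D\otimes_K\Omega$, and hence on $M$. Thus
\[
M=\bigoplus_{\varphi\in\Phi}M_\varphi,\qquad M_\varphi=\{v\in M: av=\varphi(a)v\text{ for all }a\in K\}\neq0,
\]
where $\Phi$ is a countable set of $k$-embeddings $K\to\Omega$. We call these embeddings \emph{weights}. Let $\pi_\varphi$ be the projection onto $M_\varphi$. For $\psi,\varphi\in\Phi$, let $\m(\psi,\varphi)$ be the kernel of the homomorphism $K^e\to\Omega$ given by $a\otimes a'\mapsto\psi(a)\varphi(a')$.
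\end{notn}

For $v\in M_\varphi$, $x\in D$ and $a,a'\in K$ we have $\pi_\psi(axa'v)=\psi(a)\varphi(a')\pi_\psi(xv)$. It follows that
\begin{equation}\label{eq:edge}
\pi_\psi(D_\m M_\varphi)=0\quad\text{unless}\quad\m=\m(\psi,\varphi).
\end{equation}
Since $\m(\varphi,\varphi)=I$ and $C$ preserves $M_\varphi$, we deduce that
\begin{equation}\label{eq:diag}
\pi_\varphi(xv)=\E(x)v\qquad(x\in D_\Omega,\ v\in M_\varphi).
\end{equation}

\begin{lem}\label{lem:couple}
Let $\psi,\varphi\in\Phi$ and $\m=\m(\psi,\varphi)$.
\begin{enumerate}
\item The ideal $\m$ is maximal and $D_\m\ne0$.
\item If $y_i,y_i'$ are the elements given by Lemma~\ref{lem:dual} for $\m$, then
\[
\sum_i y_i\,\pi_\varphi(y_i'w)=w\qquad\text{for all }w\in M_\psi.
\]
\item There is $a\in K$ such that the values $\chi(a)$, for $\chi\in\Phi$, are pairwise distinct.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a nonzero $v\in M_\varphi$, and let $w\in M_\psi$ be nonzero. Since $M$ is simple, $w=xv$ for some $x\in D_\Omega$. By \eqref{eq:edge}, statement (1) holds and $w=\pi_\psi(x'v)$, where $x'$ is the component of $x$ in $D_\m\otimes_k\Omega$. The vector $x'v$ involves only finitely many weights. So there is $g\in K\otimes_k\Omega$ with $gx'v=\pi_\psi(x'v)$. Replacing $x$ by $gx'$, we may assume that $x\in D_\m\otimes_k\Omega$. Now Lemma~\ref{lem:dual} and \eqref{eq:diag} give
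\[
w=xv=\sum_i y_i\,\E(y_i'x)v=\sum_i y_i\,\pi_\varphi(y_i'xv),
\]
which proves (2).

If $\psi$ and $\varphi$ agree on $F$, then $\m$ contains $a\otimes1-1\otimes a$ for each $a\in F$. Hence $0\neq D_\m\subseteq C(F)=D_I$. So $\m=I$, and $\psi=\varphi$. Thus any two distinct weights agree only on a proper subspace of the finite-dimensional $k$-span of $F$. There are countably many pairs of weights and $k$ is uncountable, so (3) follows.
\end{proof}

In the next lemma we use the uncountability of $k$ twice. The first use is the resolvent argument of \cite{Am}.

\begin{lem}\label{lem:hyper}
Let $V\subseteq D$ be a finite-dimensional $k$-subspace containing $1$, and let $m\ge2$. Let $\mathcal V=M_m(V)\otimes_k\Omega$, a space of operators on $M^m$. Then there are a finite-dimensional subspace $W\subseteq M^m$ and a nonconstant homogeneous polynomial function $f$ on $\mathcal V$ such that $f(1)\neq0$ and every $\Lambda\in\mathcal V$ with $f(\Lambda)=0$ kills a nonzero vector of $W$.
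\end{lem}

\begin{proof}
We first show that each $T\in M_m(D)$ has an eigenvector in $M^m$. The matrix $T-\lambda$ is invertible for all but at most $m$ values $\lambda\in k$, because eigenvectors in $D^m$ for distinct central eigenvalues are right $D$-independent. Let $0\neq v\in D^m$. Since $D^m$ has countable right dimension over $K$, there is a nontrivial relation $\sum_i(T-\lambda_i)^{-1}vc_i=0$, with distinct $\lambda_i\in k$ and with $c_i\in K$. Multiplying by $\prod_j(T-\lambda_j)$, we see that the nonzero polynomial
\[
\sum_i c_i\prod_{j\ne i}(z-\lambda_j)\in K[z],
\]
evaluated at the $K$-linear operator $T$, kills $v$. So $T$ is locally finite on $D^m$, hence on $(D\otimes_K\Omega)^m$ and on its quotient $M^m$. Thus it has an eigenvector in $M^m$.

For a finite-dimensional subspace $W\subseteq M^m$, let $\Sigma_W$ be the set of $\Lambda\in\mathcal V$ which kill a nonzero vector of $W$. This is a Zariski closed cone, and it does not contain the identity matrix $1$. Write $M^m$ as the union of an increasing sequence of finite-dimensional subspaces $W_j$. By the previous paragraph, the sets $\Sigma_{W_j}+\Omega\cdot1$ cover $M_m(V)$.

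Since $k$ is uncountable, the $k$-points of an affine space do not lie in a countable union of proper closed subsets. So $\Sigma_W+\Omega\cdot 1$ is dense in $\mathcal V$ for some $W=W_j$. Then $\Sigma_W$ has an irreducible component of codimension one. This component is a cone, and we take $f$ to be its defining equation.
\end{proof}

We now come to the main step.

\begin{prop}\label{prop:weights}
Assume Hypothesis~\ref{hyp}. Then $\Phi$ is finite.
\end{prop}

\begin{proof}
Choose a finite set $\mathcal M$ of maximal ideals of $K^e$ such that $x_1,\dots,x_r$ lie in $\bigoplus_{\m\in\mathcal M}D_\m$. For each $\m\in\mathcal M$, fix elements $y_i,y_i'$ as in Lemma~\ref{lem:dual}. Adding zeros if necessary, we may assume that they are always indexed by $i=2,\dots,m$, for a single integer $m\geq2$. Choose $a$ as in Lemma~\ref{lem:couple}(3). Let $V$ be the $k$-span of $1$, $a$ and all of these $y_i,y_i'$. Let $W$ and $f$ be given by Lemma~\ref{lem:hyper}.

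Consider the restriction of $f$ to diagonal matrices,
\[
f_0(u_1,\dots,u_m)=f\bigl(\diag(a-u_1,\dots,a-u_m)\bigr),\qquad u_i\in\Omega.
\]
This polynomial is nonconstant, since $f$ is homogeneous of positive degree and $f(1)\ne0$. At any of its zeros the diagonal matrix kills a nonzero vector of $W$. Hence $u_i=\chi(a)$ for some $i$ and for one of the finitely many weights $\chi$ which occur in $W$. It follows that
\begin{equation}\label{eq:f0}
f_0=c\prod_{i,\chi}\bigl(u_i-\chi(a)\bigr)^{n_{i,\chi}}
\end{equation}
for some $c\in\Omega^\times$ and some integers $n_{i,\chi}\ge0$, almost all zero. The set
\[
S=\{\chi\in\Phi: n_{i,\chi}>0\text{ for some }i\}
\]
is finite and nonempty.

\smallskip
\noindent\emph{Claim. If $\psi\in S$, $\varphi\in\Phi$ and $\m(\psi,\varphi)\in\mathcal M$, then $\varphi\in S$.}
\smallskip

Suppose that $\varphi\notin S$. After renumbering the coordinates of $M^m$, we may assume that $n=n_{1,\psi}>0$. Let $y_i,y_i'$ be the elements attached to $\m(\psi,\varphi)$, and put
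\[
\Delta=\diag\bigl(a-\psi(a),\,a-\varphi(a),\dots,a-\varphi(a)\bigr),\qquad
\Pi=\diag(\pi_\psi,\pi_\varphi,\dots,\pi_\varphi).
\]
Then $\Pi\Delta=0$. Since $a$ separates the weights, the kernel of $\Delta$ is the image of $\Pi$. For $\xi=(\alpha,\beta,\varepsilon)\in\Omega^3$, let
\[
B(\xi)=\begin{pmatrix}
\alpha&\varepsilon y_2&\cdots&\varepsilon y_m\\
\varepsilon y_2'&\beta&&0\\
\vdots&&\ddots&\\
\varepsilon y_m'&0&&\beta
\end{pmatrix}\in\mathcal V,
\qquad p(\xi)=f\bigl(\Delta+B(\xi)\bigr).
\]
By \eqref{eq:f0} and the assumption that $\varphi\notin S$, we have
\begin{equation}\label{eq:p0}
p(\alpha,\beta,0)=\alpha^n g(\alpha,\beta)
\end{equation}
for a polynomial $g$ with $g(0,0)\ne0$. In particular $p\neq0$ and $p(0)=0$. Let $h$ be the nonzero homogeneous part of $p$ of least degree, and let $d\ge1$ be that degree. We will locate the zeros of $h$.

Define
\[
q(\tau,\xi)=\tau^{-d}p(\tau\xi),\qquad
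\Theta(\tau,\xi)=\Delta+\Pi B(\xi)+\tau(1-\Pi)B(\xi).
\]
Here $q$ is a polynomial with $q(0,\xi)=h(\xi)$, and
\[
\Delta+B(\tau\xi)=(1-\Pi+\tau\Pi)\,\Theta(\tau,\xi).
\]
The first factor on the right is invertible when $\tau\neq0$. So if $q(\tau,\xi)=0$ and $\tau\ne0$, then $\Theta(\tau,\xi)$ kills a nonzero vector of $W$. Because $W$ is finite-dimensional, this last property is a closed condition on $(\tau,\xi)$. Because $\tau$ does not divide $q$, the points with $\tau\neq0$ are dense in the hypersurface $q=0$. We conclude that whenever $h(\xi)=0$, the operator $\Theta(0,\xi)=\Delta+\Pi B(\xi)$ kills some nonzero vector $v$.

For such a vector, $\Delta v$ lies in the kernel of $\Pi$ and $\Pi B(\xi)v$ lies in its image, so both vanish. Thus $v=(w,v_2,\dots,v_m)$ with $w\in M_\psi$ and $v_i\in M_\varphi$, and
\[
\alpha w+\varepsilon\sum_{i=2}^m\pi_\psi(y_iv_i)=0,\qquad
\varepsilon\,\pi_\varphi(y_i'w)+\beta v_i=0\quad(2\le i\le m).
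\]
If $\beta\ne0$, then $w\ne0$. Eliminating the $v_i$ and using Lemma~\ref{lem:couple}(2), we then obtain $(\alpha\beta-\varepsilon^2)w=0$. So every zero of $h$ is a zero of $\beta(\alpha\beta-\varepsilon^2)$. Therefore
\[
h=c'\beta^{i}(\alpha\beta-\varepsilon^2)^{j},\qquad c'\in\Omega^\times,\quad i+2j=d.
\]
Now $h(\alpha,\beta,0)=c'\alpha^j\beta^{i+j}$ is nonzero, so it is the homogeneous part of least degree of $p(\alpha,\beta,0)$. By \eqref{eq:p0} that part is $g(0,0)\alpha^n$. Hence $i=j=0$, which contradicts $d\ge1$. This proves the claim.

Finally, let $N=\bigoplus_{\varphi\notin S}M_\varphi$. By the claim and \eqref{eq:edge}, $N$ is stable under $D_\m$ for each $\m\in\mathcal M$, and hence under $x_1,\dots,x_r$. It is also stable under $K$ and $\Omega$. By Lemma~\ref{lem:finite}(3), it is a $D_\Omega$-submodule of $M$. It is proper since $S\neq\emptyset$, and so it is zero. Thus $\Phi=S$.
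\end{proof}

\begin{thm}\label{thm:tech}
Assume Hypothesis~\ref{hyp}. Then $D$ is algebraic over its center $k$.
\end{thm}

\begin{proof}
Let $c\in K$. By Proposition~\ref{prop:weights}, we may form the element $\prod_{\varphi\in\Phi}(c-\varphi(c))$ of $D_\Omega$. It kills $M$, so it is zero, because $D_\Omega$ is simple. The powers of $c$ are therefore dependent over $\Omega$ in $D\otimes_k\Omega$, and hence dependent over $k$ in $D$. So $K$ is algebraic over $k$.

By Lemma~\ref{lem:finite}(1), any $b\in D$ acts faithfully on the finite-dimensional right $K$-space $\sum_j b^jK$, in the sense that $k[b]$ embeds in a matrix ring over $K$. Such a matrix ring is algebraic over $k$.
\end{proof}

\section{Proofs of the main theorems}

We will use the double centralizer theorem in the following form \cite[Theorem 15.4]{Lam}. If $L$ is a division subring of $D$ containing the center $Z$, then $[L:Z]$ is finite if and only if $D$ has finite right dimension over $C(L)$.

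\begin{proof}[Proof of Theorem~\ref{thm:alg}]
If $D$ is algebraic over its center, it has no free subalgebra. Conversely, if $D$ has no free subalgebra, then Hypothesis~\ref{hyp} holds by Theorem~\ref{thm:crit}, and Theorem~\ref{thm:tech} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PI}]
A locally PI algebra has no free subalgebra. Suppose conversely that $D$ has no free subalgebra. Let $D'$ be the division subring generated by the center of $D$, the set $F$, and finitely many further elements. It is enough to show that $D'$ is PI.

The centralizer $C'$ of $F$ in $D'$ is PI, so by Kaplansky's theorem it is finite-dimensional over its center. By Theorem~\ref{thm:alg}, $D'$ is algebraic over its center $Z'$. Hence the field $Z'(F)$ is finite over $Z'$, and so $D'$ has finite right dimension over $C'$. Thus $D'$ embeds in a matrix ring over $C'$, and it is PI.

For the last assertion, choose a finite commuting set $F$ for which $C(F)$ is minimal. For every $c\in C(F)$ we then have $C(F\cup\{c\})=C(F)$. So $C(F)$ is commutative.
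\end{proof}

\begin{cor}\label{cor:chain}
Let $D$ be a finitely generated division algebra whose center is uncountable and of characteristic $0$. Suppose that $D$ has no free subalgebra and is not algebraic over its center. Then every finite commuting set $F_0\subseteq D$ is the first term of a sequence $F_0\subset F_1\subset\cdots$ of finite commuting sets such that $C(F_n)$ has infinite right dimension over $C(F_{n+1})$ for all $n$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:alg}, $C(F_n)$ contains an element $c$ which is transcendental over the center of $C(F_n)$. Put $F_{n+1}=F_n\cup\{c\}$, and apply the double centralizer theorem in $C(F_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossed}]
Write $R=K*G=\bigoplus_{g\in G}Ku_g$, where $u_ga=g(a)u_g$ for $a\in K$, and let $D$ be the quotient division ring of $R$. Its center contains the fixed field $K^G$, so it is uncountable. Let $F\subseteq K$ be a finite set with finite pointwise stabilizer $H$. For any finite subgroup of $G$, the corresponding subring of $R$ is a domain which is finite-dimensional over its center, and so it is a PI division ring. In particular this applies to $K*H$. It also shows that $D$ is locally PI when $G$ is locally finite.

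We claim that $C(F)=K*H$. Let $q\in C(F)$. The set $J=\{r\in R: rq\in R\}$ is a nonzero left ideal, and it is stable under right multiplication by elements of $F$. Choose $0\neq r\in J$ with support of minimal size. Multiplying on the left by some $u_g^{-1}$, we may assume that $1$ lies in the support of $r$. For $a\in F$, the element $ar-ra$ of $J$ has smaller support, so it is zero. Hence $r\in K*H$. Then $r$ is a unit of $R$, and so $q\in R$. An element of $R$ commutes with $F$ exactly when it is supported on $H$, and the claim follows.

Now suppose that $D$ has no free subalgebra. By Theorem~\ref{thm:PI}, it is locally PI. Let $G'$ be a finitely generated subgroup of $G$. Let $D'$ be the division ring generated by $K^G$, the set $F$, and the $u_g$ for $g$ in a finite generating set of $G'$. By Posner's theorem, $D'$ is finite-dimensional over its center $Z'$. For $a\in F$, the elements $g(a)$ with $g\in G'$ are conjugates of $a$ in $D'$, and they commute with one another. They are therefore roots of a single polynomial over $Z'$ and lie in a single subfield containing $Z'$. So there are only finitely many of them. Hence $G'\cap H$ has finite index in $G'$, and $G'$ is finite.
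\end{proof}

\begin{rem}\label{rem:grig}
Let $G$ be an infinite finitely generated torsion group which is amenable and residually finite, such as Grigorchuk's group \cite{Gr}. Write $G=\mathfrak F/N$ with $\mathfrak F$ free of finite rank, and put $\widetilde G=\mathfrak F/[N,N]$ and $A=N/[N,N]$.

By the Magnus embedding \cite{Ma} and the residual finiteness of $G$, any finite subset of $\widetilde G$ maps injectively to $\mathfrak F/[N',N']$ for some normal subgroup $N'\supseteq N$ of finite index in $\mathfrak F$. These quotients are torsion-free and abelian-by-finite, so their complex group algebras are domains \cite{FS}. Hence $\mathbb C\widetilde G$ is a domain. It is an Ore domain because $\widetilde G$ is amenable \cite{Ta}.

Inverting the nonzero elements of $\mathbb CA$ gives a crossed product $K*G$, where $K$ is the field of fractions of $\mathbb CA$. The Magnus embedding places $A$ in a free $\mathbb ZG$-module, so each nontrivial element of $A$ has a finite stabilizer in $G$. By Theorem~\ref{thm:crossed}, the quotient division ring of $\mathbb C\widetilde G$ contains a free subalgebra.

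In this example $K$ has infinite transcendence degree, the group $\widetilde G$ has no free subsemigroup on two generators, and every finitely generated solvable subgroup of $\widetilde G$ is abelian-by-finite. Moreover, every element of $\widetilde G$ acts on $K$ with finite order, so none of the Ore extensions of $K$ which these elements define contains a free subalgebra.
\end{rem}

\end{document}
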